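\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\KCT}{\mathbf{KCT}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\id}{\mathit{id}}
\newcommand{\gd}{\mathsf{gd}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Completeness of Kleene-Cartesian Tape Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

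\begin{document}
\maketitle

\begin{abstract}
Kleene-Cartesian tape diagrams form a calculus of data flow and control flow whose laws are sound for relations and derive the rules of Hoare logic. We prove that these laws are complete, modulo any finite guarded theory, for all inequations with a guarded right-hand side. Loops over one wire are always guarded, whereas a single loop or a single axiom over two wires can rule out every effective complete system. In particular, the laws are complete for the positive calculus of relations with transitive closure, which was an open problem. We also show that this calculus has no finite sound and complete quasi-equational axiomatisation in its own signature.
\end{abstract}

\section{Introduction}\label{sec:intro}

A calculus for reasoning about programs should come with an account of which true statements it can prove. For control flow alone, this account is Kozen's completeness theorem for Kleene algebra \cite{Kozen}. For data flow with finite branching but no iteration, it is the completeness theorem for tape diagrams \cite{BDS}.

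Bonchi, Di Giorgio and Di Lavore \cite{BDD} combined the two in \emph{Kleene-Cartesian rig categories}. They showed that tape diagrams with traces present the free such category, and that every triple derivable in Hoare logic is derivable from its laws. This bounds the strength of the laws from below, but does not compare them with the relational semantics. In the later paper \cite{BDD2}, completeness is stated as an open problem already for the tapes that encode the positive calculus of relations with transitive closure, $\CR$ for short.

\medskip

Our first contribution is a completeness theorem. An inequation $\ft\le\fs$ that holds in all relational models of a theory is derivable from it, provided that $\fs$ and the theory are \emph{guarded}. The tape $\ft$ is arbitrary. Roughly, a loop is guarded if it updates a single wire, or a tuple of wires covered by a generator; it may read any number of other wires. Guarded axioms restrict their free wires in the same way. The theorem covers all of $\CR$, and Hoare triples for programs with any number of variables and nested loops.

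Decidability is known for closely related classes: for $\CR$ \cite{Nakamura}, for containment in guarded queries \cite{BKR}, and for guarded negation logics with transitive closure \cite{BBV,FFN}. The closest completeness theorems that we know of treat fragments of $\CR$, such as Kleene algebra with top \cite{PW} and identity-free Kleene lattices \cite{DP18}, or tapes without traces \cite{BDS}.

The proof follows the pattern of filtration \cite{KP} and guarded unravelling \cite{BCS}. It combines Henkin models with a composition argument in the style of Feferman and Vaught \cite{FV}, as Gheerbrant and ten Cate \cite{GC} do for logics on finite trees. The obstacle in our setting is that tapes have no negation, so their induction laws only apply to positive invariants. We show that induction for Boolean combinations of tapes is nevertheless admissible, and that composition can be carried out inside the guarded positive fragment.

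\medskip

Our second contribution locates the limit of completeness. The unrestricted statement is false, and none of the hypotheses of our theorem can be dropped. Without axioms, the laws are complete for loops of prescribed widths exactly when the left-hand side has no loops or the loops on the right carry at most one wire. The reductions used here are variants of classical ones \cite{LPP,Shmueli}.

\medskip

Our last contribution shows that the additional types of tapes are needed. The axiomatisability of $\CR$ is left open in Pous's survey \cite{Pous}. A natural candidate is to add Kozen's axioms to all the valid laws without star. We refute this candidate. We also prove that no finite set of sound quasi-equations in the signature of $\CR$ is complete. Tapes thus give a presentation by finitely many schemes that the original signature cannot provide.

\paragraph{Structure of the paper.} Section~\ref{sec:tapes} recalls Kleene-Cartesian tapes and introduces their weak models. Section~\ref{sec:guarded} defines guarded tapes and proves the composition lemma (Lemma~\ref{lem:comp}). Section~\ref{sec:bool} deals with Boolean invariants (Lemma~\ref{lem:bool}). We prove completeness in Section~\ref{sec:compl} (Theorem~\ref{thm:main}) and its sharpness in Section~\ref{sec:limits} (Theorem~\ref{thm:limits}). Section~\ref{sec:cr} treats the calculus of relations (Corollary~\ref{cor:cr}, Theorems~\ref{thm:ka} and~\ref{thm:nofinite}), and Section~\ref{sec:logics} treats program logics (Corollary~\ref{cor:logics}). The appendix contains a construction needed for Theorem~\ref{thm:nofinite}.

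\section{Kleene-Cartesian Tapes and Their Models}\label{sec:tapes}

A \emph{Kleene-Cartesian (kc) rig category} \cite[\S9]{BDD} is a poset enriched rig category in which $\otimes$ forms a cartesian bicategory \cite{CW}, $\oplus$ forms a Kleene bicategory, and the two families of (co)monoids satisfy coherence conditions. The main example is $\Rel$, with cartesian product and disjoint union. We write composition as $;$ and converse as $\dagger$. Besides the cartesian bicategory structure, we use the following facts from \cite[\S\S6--9]{BDD}.
\begin{itemize}
\item[(K1)] Homsets are distributive lattices $(+,0,\sqcap,\top)$, and both $;$ and $\otimes$ distribute over $+$ and $0$. The product $\oplus$ is a biproduct, so arrows between sums are matrices, ordered entrywise.
\item[(K2)] Every endomorphism $f$ has a star satisfying Kozen's axioms:
\[
\id+f;f^*\le f^*,\qquad \id+f^*;f\le f^*,\qquad
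f;r\le r\Rightarrow f^*;r\le r,\qquad l;f\le l\Rightarrow l;f^*\le l .
\]
The trace of $f\colon S\oplus X\to S\oplus Y$ is $\tr_S f=f_{XY}+f_{XS};f_{SS}^*;f_{SY}$.
\end{itemize}

Fix a monoidal signature $\Sigma$, that is, sorts $A,B,\dots$ and generators $R\colon U\to V$, where the \emph{monomials} $U,V$ are words of sorts. We take $\Sigma$ finite, since a given problem mentions finitely many symbols. \emph{Tapes} are the arrows of the free kc rig category $\KCT_\Sigma$, whose objects are finite sums of monomials. Every tape is the trace of a trace-free one \cite[\S9]{BDD}. By (K2), it can therefore be written as
\begin{equation}\label{eq:nf}
\mathfrak e+\mathfrak i;\ff^*;\mathfrak o\qquad\text{with $\mathfrak e,\mathfrak i,\ff,\mathfrak o$ trace-free.}
\end{equation}

A \emph{theory} $\I$ is a set of inequations between tapes. We write $\ft\le_\I\fs$ for derivability from $\I$ and the laws of kc rig categories. This is the order of the quotient kc rig category $\KCT_{\Sigma,\I}$. A \emph{structure} $G$ interprets sorts as sets and generators as relations, and so assigns a relation $\sem{\ft}_G$ to every tape. In a structure, star is reflexive and transitive closure. A \emph{model} of $\I$ is a structure that satisfies its inequations. We write $\I\models\ft\le\fs$ if $\sem{\ft}_G\subseteq\sem{\fs}_G$ in all models $G$ of $\I$. Soundness, the implication from $\ft\le_\I\fs$ to $\I\models\ft\le\fs$, is proved in \cite{BDD}.

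\subsection{Predicates and Weak Models}

A \emph{predicate} on $X$ is an arrow $X\to1$. Bending wires is an order isomorphism between arrows $X\to Y$ and predicates on $X\otimes Y$. We use it silently, name wires by variables, and write predicates as formulas. The symbols $=,\top,\bot,\wedge,\vee,\exists$ abbreviate the usual composites of the cartesian structure, $0$ and $+$. A generator becomes an \emph{atom} $R(\bar x)$. The trace-free predicates on monomials are exactly the formulas built from atoms with these connectives.

\begin{definition}
A \emph{weak model} of $\I$ is a functor $F\colon\KCT_{\Sigma,\I}\to\Rel$ that preserves $+$, $0$, $\sqcap$, $\dagger$ and, up to canonical bijections, both monoidal structures with their (co)monoids. It need not preserve traces. We write $F\models\varphi(\bar a)$ if the tuple $\bar a$ belongs to $F\varphi$.
\end{definition}

\begin{lemma}\label{lem:rep}
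$\ft\le_\I\fs$ iff $F\ft\subseteq F\fs$ for all weak models $F$ of $\I$.
\end{lemma}
\begin{proof}
Every small pre-tabular unitary distributive allegory has a faithful representation in a power of $\Rel$ that preserves the unit \cite[\S2.218]{FS}. This is the relational form of the completeness theorem for coherent logic. By \cite{CW} and (K1), $\KCT_{\Sigma,\I}$ is such an allegory: $1$ is a unit, and the projections of $X\otimes Y$ tabulate $\top\colon X\to Y$.

The components of the representation preserve these tabulations, hence $\otimes$ and its (co)monoids. They preserve biproducts, which are defined by equations in $;$, $+$ and $0$. They are therefore weak models. Being jointly faithful and preserving $\sqcap$, they jointly reflect the order.
\end{proof}

The lemma lets us check on elements every inference that does not use the laws of the star. The values of $F$ on sorts and generators form a structure $|F|$. The relation $F(\ff^*)$ is reflexive, transitive and contains $F\ff$, so \eqref{eq:nf} gives
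\begin{equation}\label{eq:std}
\sem{\ft}_{|F|}\subseteq F\ft,\qquad\text{with equality if $\ft$ is trace-free.}
\end{equation}

\subsection{Iteration with Parameters}

Consider a predicate $\psi(\bar w,\bar u,\bar v)$, where $\bar w$ has sorts $W$ and both $\bar u,\bar v$ have sorts $U$. Let $\hat\psi\colon WU\to WU$ relate $(\bar w,\bar u)$ to $(\bar w',\bar v)$ when $\bar w=\bar w'\wedge\psi(\bar w,\bar u,\bar v)$. We define
\[
\psi^*(\bar w,\bar u,\bar v):=\hat\psi^{\,*}\big((\bar w,\bar u),(\bar w,\bar v)\big).
\]
This loop reads the \emph{parameters} $\bar w$ and updates only $\bar u$.

\begin{lemma}\label{lem:star}
The following hold in every theory.
\begin{enumerate}
\item In a weak model and for fixed $\bar w$, the relation $\psi^*$ is reflexive, transitive and contains $\psi$.
\item Let $\bar w$ be a list of variables from $\bar z$. If $\chi(\bar z,\bar u)\wedge\psi(\bar w,\bar u,\bar v)\le\chi(\bar z,\bar v)$, then the same holds with $\psi^*$ in place of $\psi$.
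\item If $\gamma(\bar w)\wedge\psi\le\psi'$, then $\gamma(\bar w)\wedge\psi^*\le\psi'^{\,*}$. Moreover, the star commutes with adding parameters and with substituting variables for them.
\end{enumerate}
\end{lemma}
\begin{proof}
The first point follows from (K2). For the second, let $l$ relate $\bar z$ to $(\bar w',\bar u)$ when $\bar w'=\bar w\wedge\chi(\bar z,\bar u)$. The hypothesis gives $l;\hat\psi\le l$, hence $l;\hat\psi^*\le l$, which yields the conclusion.

For the third point, apply the second to $\chi=\gamma(\bar w)\wedge\psi'^{\,*}(\bar w,\bar u_0,\bar u)$ and then put $\bar u=\bar u_0$. Substituting before and after taking the star gives two predicates that both satisfy the first two points. The same argument shows that each is below the other.
\end{proof}

\section{Guarded Tapes}\label{sec:guarded}

In this section we define the tapes and theories to which the completeness theorem applies, and we show that guarded tapes decompose along unions of structures.

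For a list of variables $\bar u$ of length at most one, let $\gd(\bar u):=\top$. For a longer list, let $\gd(\bar u)$ be the disjunction of all formulas $\exists\bar y.\,R(\cdots)$ whose arguments are the variables $\bar u\bar y$, each used once, in some order. A tuple that satisfies $\gd$ is called \emph{guarded}. Let $m\ge1$ bound the number of arguments of an atom.

\begin{definition}\label{def:guarded}
The \emph{guarded predicates} form the smallest class that contains atoms, equalities, $\top$ and $\bot$, and is closed under $\wedge$, $\vee$ and
\[
\langle\theta,\psi,\eta\rangle:=\exists\bar u\,\bar v.\ \gd(\bar u)\wedge\theta(\bar u)\wedge\big(\psi(\bar u,\bar v)\wedge\gd(\bar v)\big)^*\wedge\eta(\bar v).
\]
Here $\bar u$ and $\bar v$ have the same sorts and length between $1$ and $m$. The predicates $\theta,\psi,\eta$ may have any parameters besides $\bar u,\bar v$. The \emph{rank} is the nesting depth of $\langle-,-,-\rangle$. A tape is \emph{guarded} if all its matrix entries are guarded predicates.
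\end{definition}

In a structure, $\langle\theta,\psi,\eta\rangle$ says that a $\psi$-path of guarded tuples leads from $\theta$ to $\eta$.

\begin{lemma}\label{lem:onewire}
Trace-free tapes are guarded. Guarded tapes are closed under $;$, $\oplus$, $\otimes$, under $\tr_1$, and under $\tr_A$ for every sort $A$.
\end{lemma}
\begin{proof}
On one wire $\gd=\top$, so $\exists u.\,\theta=\langle\theta,\bot,\top\rangle$ and $\psi^*(x,y)=\langle u=x,\psi,v=y\rangle$. Also $f^*=\id$ for $f\colon1\to1$, because $f\le\id$. The claim follows by computing matrix entries with (K1) and (K2).
\end{proof}

\begin{definition}
A \emph{guarded theory} is a finite set of axioms of the form
\[
\gd(\bar x)\wedge\lambda(\bar x)\le\rho(\bar x),
\]
where $\lambda$ is a guarded predicate and $\rho$ is an arbitrary predicate.
\end{definition}

\begin{example}\label{ex:axioms}
Any axiom with at most one free wire and a guarded left-hand side has this form. Examples are the axioms $\top\le p+\bar p$ and $p\sqcap\bar p\le0$ for a test $p\colon A\to1$, and totality $\top\le\exists y.\,f(x,y)$ for $f\colon A\to B$. An axiom $\fs\le0$ with $\fs$ guarded takes this form once its free wires are quantified. So does $R\le\ft$ for a generator $R$ and any tape $\ft$, because $R(\bar x)\le\gd(\bar x)$.
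\end{example}

\subsection{The Composition Lemma}

In this subsection all inequations are taken in $\KCT_\Sigma$.

For each $q$ and each list of variables there are finitely many guarded predicates of rank at most $q$. Indeed, by induction on $q$, simultaneously for all lists, they form a finitely generated distributive lattice. For a tuple $\bar a$ of a structure $G$, we can thus define $\tau^q(G,\bar a)$ as the conjunction of the guarded predicates of rank at most $q$ that hold of $\bar a$ in $G$. It is itself guarded of rank at most $q$.

We call a structure the \emph{union} of a family of substructures if its sets and its relations are the unions of theirs. A guarded tuple of a union is a guarded tuple of some member of the family.

\begin{lemma}[Composition]\label{lem:comp}
Let $G$ be the union of $G_1$ and $G_2$, whose common elements are the entries of a tuple $\bar c$. Let $\bar a_e$ be a tuple of $G_e$, for $e=1,2$. If $\varphi$ is guarded of rank at most $q$ and $G\models\varphi(\bar a_1,\bar a_2,\bar c)$, then
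\[
\tau^q(G_1,\bar a_1\bar c)(\bar x_1,\bar z)\ \wedge\ \tau^q(G_2,\bar a_2\bar c)(\bar x_2,\bar z)\ \le\ \varphi(\bar x_1,\bar x_2,\bar z).
\]
\end{lemma}
\begin{proof}
Call $\gamma$ the left-hand side. We use induction on $\varphi$, for all $q$ and all tuples. The cases $\top,\bot,\wedge,\vee$ are immediate.

An atom or an equality that holds in $G$ holds in some $G_e$. If it mentions a variable $x$ of the other side, then the value of $x$ is a common element $c_k$, and $\gamma$ entails $x=z_k$. After replacing each such $x$ by $z_k$, the formula is a conjunct of $\gamma$.

Let $\varphi=\langle\theta,\psi,\eta\rangle$ be witnessed in $G$ by the path $\bar d_0,\dots,\bar d_n$. Choose sides $e(i)$ such that $\bar d_i$ is a guarded tuple of $G_{e(i)}$. For a tuple $\bar d$ of $G_e$, write $[\bar d]_e$ for $\tau^{q-1}(G_e,\bar a_e\bar c\,\bar d)$, leaving the variables $\bar x_e,\bar z$ implicit. Apply the induction hypothesis to $\theta$, $\eta$ and $\psi$, with each $\bar d_i$ placed on its side. Since $\tau^q\le\tau^{q-1}$, we obtain
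\begin{align}
\gamma\wedge[\bar d_0]_{e(0)}(\bar u)&\le\theta(\bar u),\qquad \gamma\wedge[\bar d_n]_{e(n)}(\bar v)\le\eta(\bar v),\label{eq:ends}\\
\gamma\wedge[\bar d_i\bar d_{i+1}]_{e(i)}(\bar u,\bar v)&\le\psi(\bar u,\bar v)\qquad\text{if }e(i)=e(i+1),\label{eq:same}\\
[\bar d_i]_{e(i)}(\bar u)\wedge[\bar d_{i+1}]_{e(i+1)}(\bar v)&\le\psi(\bar u,\bar v)\qquad\text{if }e(i)\ne e(i+1).\label{eq:cross}
\end{align}

Cut the path into maximal blocks $\bar d_j,\dots,\bar d_k$ with a constant side $e$. For such a block, put $\psi'=\bigvee_{j\le i<k}[\bar d_i\bar d_{i+1}]_e$. The predicate $\langle[\bar d_j]_e,\psi',[\bar d_k]_e\rangle$ has rank at most $q$ and holds of $\bar a_e\bar c$ in $G_e$. It is thus a conjunct of $\gamma$. By \eqref{eq:same} and Lemma~\ref{lem:star}(3),
\begin{equation}\label{eq:block}
\gamma\le\big\langle[\bar d_j]_e,\psi,[\bar d_k]_e\big\rangle .
\end{equation}

Now take a tuple satisfying $\gamma$ in a weak model. For each block, pick a start $\bar u$ and an end $\bar v$ witnessing \eqref{eq:block}. Every start is guarded. By \eqref{eq:cross}, the end of each block is related by $\psi$ to the start of the next. By Lemma~\ref{lem:star}(1), the first start and the last end are related by $(\psi\wedge\gd)^*$. They satisfy $\theta$ and $\eta$ by \eqref{eq:ends}. Thus $\varphi$ holds, and Lemma~\ref{lem:rep} gives $\gamma\le\varphi$.
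\end{proof}

\section{Boolean Invariants}\label{sec:bool}

The induction laws in (K2) only concern invariants that are tapes. In this section we extend them to Boolean combinations of tapes. The result is analogous to the arithmetical fact that $\Sigma_1$-induction implies induction for Boolean combinations of $\Sigma_1$ formulas \cite{HP}.

Fix an arbitrary theory $\I$, an object $S$ and a finite set $\Phi$ of predicates on $S$. For a weak model $F$ of $\I$, the \emph{profile} of $x\in FS$ is $\pr(x)=\{\varphi\in\Phi\mid F\models\varphi(x)\}$. A set $\mathcal B$ of subsets of $\Phi$ is an \emph{invariant} of $\ff\colon S\to S$ if, for all weak models $F$ and all $(x,y)\in F\ff$, we have that $\pr(x)\in\mathcal B$ implies $\pr(y)\in\mathcal B$.

\begin{lemma}\label{lem:bool}
Every invariant of $\ff$ is an invariant of $\ff^*$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be an invariant of $\ff$. For $\beta\subseteq\Phi$, put $p_\beta=\bigwedge\beta$ and $n_\beta=\bigvee(\Phi\setminus\beta)$. Then $\pr(x)=\beta$ iff $p_\beta(x)$ holds and $n_\beta(x)$ fails. For an upward closed set $\mathcal U$ of subsets of $\Phi$, the tape
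\[
\ff_{\mathcal U}(x,y):=\ff(x,y)\wedge\bigvee_{\beta\in\mathcal U}p_\beta(x)\wedge\bigvee_{\beta\in\mathcal U}p_\beta(y)
\]
restricts $\ff$ to the elements with profile in $\mathcal U$. We show by induction on $|\mathcal U|$ that $\mathcal B$ is an invariant of $\ff_{\mathcal U}^*$. The lemma is the case in which $\mathcal U$ contains all subsets.

If $\mathcal U=\emptyset$, then $\ff_{\mathcal U}^*=\id$. Otherwise let $\alpha$ be minimal in $\mathcal U$. The set $\mathcal V=\mathcal U\setminus\{\alpha\}$ is upward closed.

Suppose first that $\alpha\notin\mathcal B$. Fix $\beta\in\mathcal B$ and consider the tape
\[
l(x,y):=p_\beta(x)\wedge\big(n_\beta(x)\vee\ff_{\mathcal V}^*(x,y)\big).
\]
We claim that $l;\ff_{\mathcal U}\le_\I l$. Assume $l(x,y)$ and $\ff_{\mathcal U}(y,y')$ in a weak model. If $n_\beta(x)$ holds, so does $l(x,y')$. Otherwise $\pr(x)=\beta$ and $\ff_{\mathcal V}^*(x,y)$. The induction hypothesis gives $\pr(y)\in\mathcal B$, and so $\pr(y')\in\mathcal B$. Neither profile is $\alpha$, whence $\ff_{\mathcal V}(y,y')$ and $l(x,y')$. The claim follows by Lemma~\ref{lem:rep}.

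By (K2), $l;\ff_{\mathcal U}^*\le_\I l$. Now let $\pr(x)=\beta$ and $\ff_{\mathcal U}^*(x,y)$. From $l(x,x)$ we get $l(x,y)$, hence $\ff_{\mathcal V}^*(x,y)$. Therefore $\pr(y)\in\mathcal B$.

If $\alpha\in\mathcal B$, we argue backwards. Fix $\beta\notin\mathcal B$ and put $r(x,y):=p_\beta(y)\wedge(n_\beta(y)\vee\ff_{\mathcal V}^*(x,y))$. The complement of $\mathcal B$ is preserved backwards by $\ff$ and $\ff_{\mathcal V}^*$, and it does not contain $\alpha$. The same argument gives $\ff_{\mathcal U};r\le_\I r$, hence $\ff_{\mathcal U}^*;r\le_\I r$. So $\ff_{\mathcal U}^*(x,y)$ and $\pr(y)=\beta$ imply $\pr(x)\notin\mathcal B$.
\end{proof}

\begin{corollary}[Filtration]\label{cor:filt}
Let $(x,y)\in F(\ff^*)$. There are $k\ge0$, weak models $F_1,\dots,F_k$ and pairs $(x_j,y_j)\in F_j\ff$ such that, with $y_0=x$ and $x_{k+1}=y$,
\[
\pr(y_j)=\pr(x_{j+1})\qquad\text{for }0\le j\le k.
\]
\end{corollary}
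\begin{proof}
The profiles reachable from $\pr(x)$ by such finite sequences form an invariant of $\ff$. Apply Lemma~\ref{lem:bool}.
\end{proof}

\section{Completeness}\label{sec:compl}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\I$ be a guarded theory. For every tape $\ft$ and every guarded tape $\fs$ of the same type,
\[
\I\models\ft\le\fs\qquad\text{iff}\qquad\ft\le_\I\fs .
\]
\end{theorem}

When iteration occurs only on the opposite side, completeness needs no guards and is much easier.

\begin{proposition}\label{prop:easy}
If $\ft$ and the right-hand sides of all the axioms of $\I$ are trace-free, then $\I\models\ft\le\fs$ iff $\ft\le_\I\fs$, for every tape $\fs$.
\end{proposition}
\begin{proof}
Let $F$ be a weak model. By \eqref{eq:std}, $|F|$ is a model of $\I$. So validity gives $F\ft=\sem{\ft}_{|F|}\subseteq\sem{\fs}_{|F|}\subseteq F\fs$, and Lemma~\ref{lem:rep} applies.
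\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By (K1) and bending wires, we may assume that $\ft$ and $\fs$ are predicates on a monomial. Fix $q$ bounding the rank of $\fs$ and of the predicates $\lambda$ in the axioms of $\I$. Two tuples, in possibly different weak models of $\I$, are \emph{similar} if they have the same sorts and satisfy the same guarded predicates of rank at most $q$.

\begin{definition}
A \emph{tree of weak models} is a tree $T$ with a weak model $F_n$ of $\I$ at each node $n$. Each edge $\{n,n'\}$ carries a pair of similar tuples, $\bar c$ in $F_n$ and $\bar c'$ in $F_{n'}$. The structure $G_T$ is the disjoint union of the structures $|F_n|$, with $\bar c$ and $\bar c'$ identified entrywise for every edge.
\end{definition}

Equalities have rank $0$, so each edge identifies elements along a partial bijection. As $T$ is a tree, two elements are identified only if these bijections link them along the unique path between their nodes. Consequently, $G_{T'}$ is a substructure of $G_T$ for every subtree $T'$. Deleting an edge splits $G_T$ into two substructures whose common elements are the entries of the tuple on that edge.

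\begin{lemma}\label{lem:truth}
Let $\varphi$ be guarded of rank at most $q$, and let $\bar a$ be a tuple of $F_n$. If $G_T\models\varphi(\bar a)$, then $F_n\models\varphi(\bar a)$.
\end{lemma}
\begin{proof}
The truth of $\varphi(\bar a)$ is witnessed by finitely many elements and atoms, so we may assume that $T$ is finite. We use induction on its size, for all $n$, $\varphi$ and $\bar a$. For a single node, the statement is \eqref{eq:std}.

Otherwise delete an edge $\{n,n'\}$, carrying $\bar c$ and $\bar c'$. This leaves subtrees $T_1\ni n$ and $T_2\ni n'$. Put $\alpha=\tau^q(G_{T_1},\bar a\bar c)$ and $\beta=\tau^q(G_{T_2},\bar c')$. By induction, $F_n\models\alpha(\bar a,\bar c)$ and $F_{n'}\models\beta(\bar c')$. By similarity, $F_n\models\beta(\bar c)$. Lemma~\ref{lem:comp} gives $\alpha\wedge\beta\le\varphi$, so $F_n\models\varphi(\bar a)$.
\end{proof}

\begin{lemma}\label{lem:witness}
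Let $\rho$ be any predicate with $F_n\models\rho(\bar a)$. One can attach a finite path of new nodes to $n$ so that the resulting tree $T'$ satisfies $G_{T'}\models\rho(\bar a)$.
\end{lemma}
\begin{proof}
Write $\rho$ as in \eqref{eq:nf}, with $\ff\colon S\to S$ and $S=\bigoplus_hU_h$. If $F_n\models\mathfrak e(\bar a)$, then no new node is needed, by \eqref{eq:std}. Otherwise there are $x,y\in F_nS$ that satisfy $\mathfrak i(\bar a,x)$, $\ff^*(x,y)$ and $\mathfrak o(y)$ in $F_n$.

Let $\Phi$ consist of the predicates on $S$ that are guarded of rank at most $q$ on one summand $U_h$ and are $\bot$ on the others. This set is finite. Elements with the same profile lie in the same summand and are similar tuples.

Apply Corollary~\ref{cor:filt}. Attach to $n$ a path labelled by $F_1,\dots,F_k$ and, last, by a new copy of $F_n$. Its edges carry the pairs $(y_j,x_{j+1})$, where $y_0=x$ lies at $n$ and $x_{k+1}=y$ lies at the last node. By \eqref{eq:std}, the trace-free facts $\mathfrak i(\bar a,x)$, $\ff(x_j,y_j)$ and $\mathfrak o(y)$ hold in the structures at their nodes, hence in $G_{T'}$. There they form a finite path witnessing $\rho(\bar a)$.
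\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\ft\le_\I\fs$ fails. By Lemma~\ref{lem:rep}, there are a weak model $F_0$ and a tuple $\bar a_0$ with $F_0\models\ft(\bar a_0)$ and $F_0\not\models\fs(\bar a_0)$.

Let $T_0$ consist of a root labelled $F_0$ and a path for $\ft(\bar a_0)$ given by Lemma~\ref{lem:witness}. Obtain $T_{i+1}$ from $T_i$ by attaching a path for $\rho(\bar a)$ to $n$, for every node $n$, every right-hand side $\rho$ of an axiom, and every tuple $\bar a$ with $F_n\models\rho(\bar a)$. Let $T$ be the union of the $T_i$. Predicates that hold in some $G_{T_i}$ still hold in $G_T$. In particular $G_T\models\ft(\bar a_0)$. On the other hand, $G_T\not\models\fs(\bar a_0)$ by Lemma~\ref{lem:truth}.

It remains to check that $G_T$ is a model of $\I$. Suppose that $G_T\models\gd(\bar a)\wedge\lambda(\bar a)$ for an axiom $\gd\wedge\lambda\le\rho$. Then $\bar a$ is a guarded tuple of some $|F_n|$, so $F_n\models\gd(\bar a)$. By Lemma~\ref{lem:truth}, $F_n\models\lambda(\bar a)$. As $F_n$ is a weak model of $\I$, we get $F_n\models\rho(\bar a)$. By construction, $G_T\models\rho(\bar a)$.

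Hence $\I\not\models\ft\le\fs$. The other implication is soundness.
\end{proof}

\section{Incompleteness with Two Wires}\label{sec:limits}

Derivability from a finite theory is recursively enumerable. In this section we show that validity ceases to be so just beyond the guarded case. The following theorem therefore applies to every effective sound extension of the laws as well.

\begin{theorem}\label{thm:limits}
Neither of the following sets is recursively enumerable.
\begin{enumerate}
\item The valid inequations $\ft\le\fs$, in the empty theory, where $\ft$ has one loop over $A$ and $\fs$ has one loop over $A\otimes A$.
\item The pairs $(\I,\ft)$ with $\I\models\ft\le0$, where $\I$ consists of a guarded theory and the single axiom $f^\dagger;f\le\id_A$ for a generator $f\colon A\to A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take an instance $(u_i,v_i)_{1\le i\le n}$ of Post's correspondence problem, with nonempty words over $\{a,b\}$. For a nonempty word of indices $w$, let $u(w)$ and $v(w)$ be the two concatenations. The instances without a solution do not form a recursively enumerable set. We reduce them to both problems.

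(1) Use generators $a,b,a',b'\colon A\to A$, and let $v_i'$ be the primed copy of $v_i$. Put $\mathfrak e=\sum_i(u_i\sqcap v_i')$ and $\ft=\mathfrak e;\mathfrak e^*$. Writing $\Diamond c(p)$ for $\exists r.\,c(p,r)$, define
\begin{align*}
\fs(x,y)&:=\exists p\,p'.\ (a\otimes a'+b\otimes b')^*\big((x,x),(p,p')\big)\wedge\delta,\\
\delta&:=\big(\Diamond a(p)\wedge\Diamond b'(p')\big)\vee\big(\Diamond b(p)\wedge\Diamond a'(p')\big)\\
&\qquad\vee\big(p=y\wedge\Diamond(a'+b')(p')\big)\vee\big(p'=y\wedge\Diamond(a+b)(p)\big).
\end{align*}
Let $G_w$ have vertices $z_0,\dots,z_{|w|}$, where $z_{j-1}$ is joined to $z_j$ by two fresh paths spelling $u_{w_j}$ and $v'_{w_j}$. A structure satisfies $\ft(x,y)$ iff some $G_w$ maps homomorphically into it with $z_0\mapsto x$ and $z_{|w|}\mapsto y$. Homomorphisms preserve tapes. So $\ft\le\fs$ is valid iff $G_w\models\fs(z_0,z_{|w|})$ for every $w$.

In $G_w$, the unprimed edges form a simple path spelling $u(w)$, and the primed edges form one spelling $v(w)$. The loop of $\fs$ reads a common prefix of the two words, and $\delta$ detects a difference immediately after it. Thus $G_w\models\fs(z_0,z_{|w|})$ iff $u(w)\ne v(w)$.

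(2) Take unary tests $p,\mathit{end},r_1,\dots,r_n$. Let $\I$ provide their complements and make $f$ total and single valued. By Example~\ref{ex:axioms}, only the last axiom is unguarded. We describe $\ft$ by a while program, encoded as in \cite[\S11]{BDD}. Let $\mathsf{assume}\ P$ abbreviate $\mathsf{if}\ P\ \mathsf{then}\ \mathsf{skip}\ \mathsf{else}\ \mathsf{abort}$, and put
\begin{align*}
\mathsf{read}(x,a)&:=\mathsf{assume}\ (\neg\mathit{end}(x)\wedge p(x));\ x:=f(x),\\
\mathsf{read}(x,b)&:=\mathsf{assume}\ (\neg\mathit{end}(x)\wedge\neg p(x));\ x:=f(x).
\end{align*}
Extend $\mathsf{read}$ to words by sequential composition. Let $B$ be the nested conditional that runs
\[
\mathsf{read}(x,u_i);\ \mathsf{read}(y,v_i);\ z:=f(z)
\]
for the first $i$ with $r_i(z)$, and aborts if there is none. Let $\ft$ encode the program
\[
C:=\big(y:=x;\ B;\ (\mathsf{while}\ \neg\mathit{end}(x)\ \mathsf{do}\ B);\ \mathsf{assume}\ \mathit{end}(y)\big).
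\]
Suppose that $C$ terminates normally in a model, after selecting the indices $w$. Then $u(w)$ and $v(w)$ both equal the word that $p$ spells along the $f$-orbit of the initial value of $x$, before the first point satisfying $\mathit{end}$. So $w$ is a solution.

Conversely, given a solution $w$, interpret $f$ as successor on $\mathbb N$. Let $p$ spell $u(w)$, let $\mathit{end}=\{|u(w)|\}$, and let $r_i=\{j\mid w_{j+1}=i\}$. Then $C$ terminates normally from $x=z=0$. Hence $\I\models\ft\le0$ iff there is no solution.
\end{proof}

Say that a tape has \emph{width} at most $k$ if it is built from trace-free tapes by $;$, $\oplus$, $\otimes$ and traces over monomials of length at most $k$. Tapes of width $0$ are trace-free. Lemma~\ref{lem:onewire}, Theorem~\ref{thm:main}, Proposition~\ref{prop:easy} and Theorem~\ref{thm:limits}(1) settle every pair of widths.

\begin{corollary}
The laws of kc rig categories derive, over all signatures, every valid inequation $\ft\le\fs$ with $\ft$ of width at most $j$ and $\fs$ of width at most $k$ iff $j=0$ or $k\le1$.
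\end{corollary}

\begin{remark}
The other two conditions on theories are also needed. First, $\lambda$ must be guarded. Take $\ft,\fs$ from Theorem~\ref{thm:limits}(1) and fresh generators $p\colon1\to A$ and $p'\colon A\to1$. The axiom $p;\fs;p'\le0$ has no free wire. It entails $p;\ft;p'\le0$ iff $\ft\le\fs$ is valid, as one sees by interpreting $p,p'$ as singletons. Second, the theory must be finite. The axioms $p;a^n;p'\le0$, for $n\in\mathbb N$, entail $p;a^*;p'\le0$, but no finite subset of them does.
\end{remark}

\section{The Calculus of Relations}\label{sec:cr}

The expressions of $\CR$ are generated by
\[
E::=a\mid\id\mid0\mid\top\mid E+E\mid E\sqcap E\mid E;E\mid E^\dagger\mid E^* .
\]
Read each variable $a$ as a generator $A\to A$. Every expression is then a tape with the same relational semantics \cite{BDD2}, and this tape is guarded by Lemma~\ref{lem:onewire}. Theorem~\ref{thm:main} thus solves the problem posed in \cite{BDD2}.

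\begin{corollary}\label{cor:cr}
An inequation of $\CR$ holds for all relations iff it is derivable from the laws of kc rig categories. The same is true in the presence of complemented tests and of finitely many hypotheses of the forms $E\le0$ and $a\le E$.
\end{corollary}

\begin{remark}
The theorem also gives a finitary complete calculus for propositional dynamic logic with intersection and converse \cite{GLL}. Given a formula $\varphi$, take a generator $p_\chi\colon A\to1$ for each subformula $\chi$. Add the axioms defining $p_\chi$ from the generators of smaller subformulas. For instance, $p_{\neg\chi}$ is the complement of $p_\chi$, and $p_{\langle\pi\rangle\chi}=\pi;p_\chi$, with the tests in $\pi$ replaced by their generators. These axioms form a guarded theory $\I$, whose models are the Kripke structures with each $p_\chi$ interpreted as the truth set of $\chi$. So $\varphi$ is valid iff $\top\le_\I p_\varphi$.
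\end{remark}

The derivations given by Corollary~\ref{cor:cr} pass through tapes with several wires. The next two results show that this is essential.

\subsection{Kleene Algebras and Allegories Do Not Suffice}

Every edge of a path between mutually reachable points lies on a cycle. Hence the following familiar law holds for relations:
\begin{equation}\label{eq:scc}
a^*\sqcap(a^*)^\dagger\ \le\ \big(a\sqcap(a^*)^\dagger\big)^* .
\end{equation}

\begin{theorem}\label{thm:ka}
The inequation \eqref{eq:scc} does not follow from Kozen's axioms together with all the star-free universal sentences that hold for relations.
\end{theorem}
\begin{proof}
We build an algebra of relations on $\mathbb Z\times\{0,1\}$ in which all operations except the star are the usual ones. For $l,m\in\mathbb N\cup\{\infty\}$ and $\epsilon\in\{0,1\}$, let $R_{l,m,\epsilon}$ relate $(i,c)$ to $(j,d)$ when
\[
-l\le j-i\le m\qquad\text{and}\qquad(i\ne j\text{ or }c=d\text{ or }\epsilon=1).
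\]
The algebra consists of $\emptyset$ and of those $R_{l,m,\epsilon}$ in which $\epsilon=1$ whenever $l$ or $m$ is infinite. It contains $\id=R_{0,0,0}$ and $\top=R_{\infty,\infty,1}$. Union and intersection take maxima and minima of the indices, and converse swaps $l$ with $m$. Moreover
\[
R_{l,m,\epsilon};R_{l',m',\epsilon'}=R_{l+l',m+m',\epsilon''},
\]
where $\epsilon''=1$ iff one of $\epsilon$, $\epsilon'$, $\min(m,l')$, $\min(l,m')$ is positive. The algebra is thus closed under these operations, so it satisfies the star-free universal sentences in question.

Define $\emptyset^*=\id$ and $R_{0,0,\epsilon}^*=R_{0,0,\epsilon}$. In the remaining cases put $R_{l,m,\epsilon}^*=R_{l\cdot\infty,\,m\cdot\infty,\,1}$, with $0\cdot\infty=0$. Each $f^*$ is reflexive, transitive and contains $f$, which gives the first two axioms of (K2).

For induction, the only nontrivial case is $f;r\le r$ with $f=R_{l,m,\epsilon}$, $(l,m)\ne(0,0)$ and $r=R_{l',m',\epsilon'}$. Here $l>0$ forces $l'=\infty$, and $m>0$ forces $m'=\infty$. So $\epsilon'=1$ and $f^*;r=r$. The other induction axiom follows because composition is commutative.

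Finally, let $a=R_{0,1,0}$, so that $a^*=R_{0,\infty,1}$. The left-hand side of \eqref{eq:scc} is $R_{0,0,1}$. Since $a\sqcap(a^*)^\dagger=\id$, the right-hand side is $R_{0,0,0}$.
\end{proof}

\subsection{No Finite Axiomatisation in the Original Signature}

It is known that fragments of $\CR$ have no finite equational basis \cite{FS,DP20}, and that classes of representable algebras are not finitely axiomatisable \cite{HM}. The next theorem allows implications as axioms and only asks them to derive the valid equations. Haiman's lattices \cite{Haiman} give an obstruction of this kind for permuting equivalence relations. To deal with union and star, we use a variant of the rainbow construction of Hirsch and Hodkinson \cite{HH}.

\begin{theorem}\label{thm:nofinite}
No finite set of universal sentences in the signature of $\CR$ that hold for relations entails all the valid equations of $\CR$. In particular, no finite set of sound quasi-equations does.
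\end{theorem}

Let $\Gamma$ be a finite simple graph with vertex set $V$. A \emph{network} has nodes of three kinds, denoted by the letters $x$, $y$ and $u$. Unordered pairs of distinct nodes carry labels as follows, and we write $pq$ for the label of $\{p,q\}$:
\[
xu\in V\cup\{\circ\},\qquad yu\in\{w,\bar w\},\qquad xy\subseteq V,\qquad uu'\in\{o,e_1,e_2\}.
\]
Pairs $xx'$ and $yy'$ have no label. We call $u$ a \emph{cone} over $x,y$ if $xu\in V$ and $yu=w$. The labels must satisfy four conditions.
\begin{itemize}
\item[(N1)] Each triangle $u,u',u''$ has an even number of labels $o$.
\item[(N2)] If $yu=yu'=w$, then $uu'\ne e_1$.
\item[(N3)] If $xu$ and $xu'$ are adjacent in $\Gamma$, then $uu'\ne e_2$.
\item[(N4)] If $u$ is a cone over $x,y$, then $xu\in xy$.
\end{itemize}

The \emph{type} of an ordered pair of nodes records their kinds, whether they are equal, and their label. Let $\mathcal A(\Gamma)$ be the lattice of all sets of types. Converse reverses pairs, and $\id$ consists of the types of equal pairs. The composite $a;b$ contains the type of $(p,r)$ whenever some network has nodes $p,q,r$, not necessarily distinct, with the type of $(p,q)$ in $a$ and that of $(q,r)$ in $b$. Finally, $a^*$ is the least $z$ with $\id+z;a\le z$. The following lemma is proved in Appendix~\ref{app:cr}.

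\begin{lemma}\label{lem:bip}
If $\Gamma$ is bipartite, then $\mathcal A(\Gamma)$ embeds into the algebra of all relations on a set, preserving every operation of $\CR$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:nofinite}]
Take finitely many universal sentences that hold for relations, with $k\ge1$ subterms in total. Let $\Gamma$ be the cycle on $1,\dots,n$, with $n$ odd and $n>16k$. We show that $\mathcal A(\Gamma)$ satisfies the sentences but violates a valid inequation.

Put $c_i=(g_i^\dagger;g_{i+1})\sqcap(h^\dagger;h)$, with indices modulo $n$. The inequation is
\begin{equation}\label{eq:cycle}
(g_1;h^\dagger)\sqcap\dots\sqcap(g_n;h^\dagger)\ \le\ g_1;\big(\id\sqcap(c_1;\cdots;c_n)\big);h^\dagger .
\end{equation}
It holds for relations, since the $n$ intermediate points on the left form a closed walk along $c_1,\dots,c_n$. In $\mathcal A(\Gamma)$, let $g_i$ contain only the type of $(x,u)$ with label $i$, and let $h$ contain only the type of $(y,u)$ with label $w$. The left-hand side contains the type of $(x,y)$ with label $V$. By (N2) and (N3), $c_i=\{o\}$. By (N1), a product of an odd number of these is again $\{o\}$. So the right-hand side is empty.

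The algebra $\mathcal A(\Gamma-\epsilon)$, for an edge $\epsilon$, has the same elements, and its composites are at least as large. Call $\epsilon$ \emph{critical} for $(a,b)$ if deleting it changes $a;b$. We claim that at most $16$ edges are critical for $(a,b)$.

A new element of $a;b$ comes from a triangle $x,u,u'$ with $\{xu,xu'\}=\epsilon$ and $uu'=e_2$. In any ordering $p,q,r$ of this triangle, one of $(p,q)$ and $(q,r)$ contains $x$. Say that this pair has label $i\in\epsilon$, and let $j$ be the other endpoint of $\epsilon$. Let $J\ni i$ be the set of labels in $V$ that the corresponding factor, $a$ or $b$, contains in the orientation of this pair. If $|J|\ge3$, some $i'\in J$ is not adjacent to $j$. Relabelling the pair by $i'$ produces the same element of $a;b$ over $\Gamma$, so that element was not new. Thus $\epsilon$ meets a set $J$ of size at most $2$. There are four possible sets $J$, one for each factor and orientation. So every critical edge meets a fixed set of at most $8$ vertices, which proves the claim.

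If $\epsilon$ is not critical for $(a^*,a)$, then deleting it also leaves $a^*$ unchanged. Indeed, the old star is still closed under composition with $a$, and the new star cannot be smaller.

Now fix a valuation in $\mathcal A(\Gamma)$ of the variables of our sentences. Since $n>16k$, there is an edge $\epsilon$ whose deletion changes the value of none of the $k$ subterms. The graph $\Gamma-\epsilon$ is bipartite, so the sentences hold in $\mathcal A(\Gamma-\epsilon)$ by Lemma~\ref{lem:bip}. They therefore hold at this valuation in $\mathcal A(\Gamma)$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:ka} and~\ref{thm:nofinite} do not decide whether some finite set of axioms becomes complete for $\CR$ when added to the whole star-free theory. We leave this question open.
\end{remark}

\section{Program Logics}\label{sec:logics}

In \cite[\S11]{BDD}, a program is a tape $C\colon U\to U$, assertions are predicates $P,Q$ on $U$, and the triples of four program logics are inequations. They are listed in Table~\ref{tab:triples}. A triple is \emph{valid} if its inequation holds in all models of the theory.

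\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Logic & Inequation & Sufficient for completeness\\
\midrule
Hoare & $P^\dagger;C\le Q^\dagger$ & guarded theory, guarded $Q$\\
Necessary & $C;Q\le P$ & guarded theory, guarded $P$\\
Incorrectness & $Q^\dagger\le P^\dagger;C$ & trace-free axioms, trace-free $Q$\\
Sufficient incorrectness & $P\le C;Q$ & trace-free axioms, trace-free $P$\\
\bottomrule
\end{tabular}
\caption{Completeness for triples. The program and the other assertion are arbitrary tapes.}\label{tab:triples}
\end{table}

\begin{corollary}\label{cor:logics}
Under the hypotheses in Table~\ref{tab:triples}, a triple is valid iff its inequation is derivable. For the deterministic language of \cite[\S11]{BDD}, with its theory of functions and complemented predicates, the tape laws are complete for both incorrectness logics. For that language, no effective sound system is complete for Hoare triples or for necessary triples.
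\end{corollary}
\begin{proof}
The first two rows of the table follow from Theorem~\ref{thm:main}, and the last two from Proposition~\ref{prop:easy}. The axioms and assertions of \cite[\S11]{BDD} are trace-free, so the last two rows apply to them.

The program $C$ and the theory in the proof of Theorem~\ref{thm:limits}(2) belong to that setting. Both the Hoare triple with $P=\top$, $Q=\bot$ and the necessary triple with $P=\bot$, $Q=\top$ are equivalent to $C\le0$.
\end{proof}

The first row applies to while programs with any number of variables, complemented unary tests, and operations interpreted as arbitrary relations; unary operations may be required to be total. Postconditions may contain existential quantifiers and guarded reachability. There is no expressiveness assumption or oracle as in Cook's theorem \cite{Cook}, which concerns truth in one fixed structure. In this setting the tape laws derive exactly the valid Hoare triples. By Theorem~\ref{thm:limits}(2), requiring one operation to be single valued already puts that goal beyond every effective calculus.

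\appendix

\section{Appendix to Section \ref{sec:cr}}\label{app:cr}

\begin{proof}[Proof of Lemma \ref{lem:bip}]
It suffices to build a nonempty network $M$ that realises every one-node extension of each of its subnetworks with one or two nodes. Given such an $M$, send $a\in\mathcal A(\Gamma)$ to the set of pairs of nodes whose type lies in $a$. This map preserves the lattice operations, converse and identity. By the extension property it preserves composition, and it is injective because every type occurs. It preserves the star, which in the finite algebra $\mathcal A(\Gamma)$ is a finite union of powers.

We obtain $M$ as the union of a chain of finite networks, starting from one node and serving each extension request in turn. We maintain a colouring of the $u$-nodes by two colours, in which $uu'=o$ iff the colours differ. This ensures (N1). We also maintain the following condition.
\begin{itemize}
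\item[$(*)$] If the label $xy$ contains two adjacent vertices, then there is a proper $2$-colouring $\chi$ of $\Gamma$ such that every cone $u$ over $x,y$ has colour $\chi(xu)$.
\end{itemize}
A request consists of a \emph{base} of at most two nodes and a new node $z$, whose labels to the base form a network. We must choose the other labels of $z$.

\medskip\noindent\emph{The node $z$ is of kind $x$.} Put $zu=\circ$ for all $u$ outside the base. For $y$ outside the base, let $zy$ be the set of labels $zu$ of the cones $u$ over $z,y$. Then (N3) and (N4) hold, since only nodes of the base have a label in $V$ towards $z$.

For $(*)$, all cones over $z,y$ lie in the base. If there is at most one, a suitable $\chi$ exists because $\Gamma$ is bipartite and its colours can be swapped. If there are two, say $u$ and $u'$, then $y$ is outside the base and $zy=\{zu,zu'\}$. If these labels are adjacent, (N2) and (N3) give $uu'=o$. The two cones then have different colours, and again a suitable $\chi$ exists.

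\medskip\noindent\emph{The node $z$ is of kind $y$.} Put $zu=\bar w$ for all $u$ outside the base. For $x$ outside the base, let $xz$ be the set of labels $xu$ of the cones $u$ over $x,z$. Conditions (N2), (N4) and $(*)$ follow as in the previous case.

\medskip\noindent\emph{The node $z$ is of kind $u$.} Put $xz=\circ$ and $yz=\bar w$ for all $x,y$ outside the base. Then $z$ can be a cone only over the base itself, so (N4) holds.

If the base contains $u$-nodes, their labels to $z$ determine its colour, consistently by (N1). If $z$ is a cone over the base $x,y$ and $(*)$ provides a colouring $\chi$, give $z$ the colour $\chi(xz)$. Otherwise choose any colour. This preserves $(*)$.

For $u$ outside the base, put $zu=o$ if the colours differ. If they agree, put $zu=e_2$ when some $y$ has $yz=yu=w$, and put $zu=e_1$ otherwise. Then (N2) holds.

A violation of (N3) would involve $x,z,u$ with adjacent labels $xz,xu$ and with $zu=e_2$. Here $x$ lies in the base, because $xz\in V$. The node $u$ does not, because the request is a network. So some $y$ has $yz=yu=w$, and this $y$ lies in the base. Thus $z$ and $u$ are both cones over $x,y$. By (N4) their labels belong to $xy$, and by $(*)$ their colours differ. This contradicts $zu=e_2$.
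\end{proof}

\end{document}
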